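\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\fN}{{\mathfrak{N}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}

\begin{document}

\title[Isotopy classes for depth 1 lattice nets]
{Isotopy classes for depth 1 lattice nets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Power, Baburin and Proserpio showed that the embedded 3-periodic nets with
adjacency depth 1 and a single vertex quotient graph form 25 periodic isotopy
classes, 19 of which are connected. We give a short self-contained proof. The
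nets fall into four families, in which the action of a symmetric group gives
8, 5, 8 and 4 classes. Determinants of triples of edge vectors show that the
25 topologies are distinct. No machine computation is needed.
\end{abstract}

\maketitle

\section{Introduction}

Crystal structures and coordination polymers are commonly modelled by periodic
nets of nodes and straight noncrossing bonds. The most basic of these are the
\emph{lattice nets}, whose nodes form a single translation class. Such a net
has \emph{depth} 1 if, in a suitable lattice basis, every bond vector has
coordinates in $\{-1,0,1\}$. The familiar nets {\bf pcu}, {\bf bcu}, {\bf fcu}
and {\bf hex} are examples.

Power, Baburin and Proserpio \cite{pbp} introduced \emph{periodic isotopy} for
embedded nets and classified the depth 1 lattice nets. There are 19 connected
classes and 6 disconnected classes, and the count is the same for oriented
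affine equivalence, for periodic isotopy and for isomorphism of structure
graphs. (See Theorems 9.1, 9.5 and Corollary 9.6 of \cite{pbp}. Their
classification of $n$-fold {\bf pcu} is a separate result, not considered
here.) The proof in \cite{pbp}, which is the only one we know of, is a case
analysis by the number of edge classes and the number of axial edges, confirmed
by an enumeration in GAP. The resulting nets are separated by triangle counts,
edge penetration properties and computed topological densities.

We replace this analysis by two observations. The first is that every depth 1
lattice net is given either by a subgraph of the complete graph $K_4$, or by
one of three fixed \emph{cores} together with some optional edges. The
symmetries of a core permute its optional edges in all possible ways, apart
from one edge in one family, so that in essence only their number matters.
This gives
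\[
25=8+5+8+4
\]
classes, with connected and disconnected nets treated together. The second
observation is that a single invariant, the absolute determinant of a triple of
edge vectors, recovers the core and separates all the classes.

Several ingredients come from earlier work. We keep the edge notation of
\cite{pbp}, where the midpoint obstruction in Lemma \ref{l:proper} and, up to a
sign, the shear in Lemma \ref{l:reduction} also occur. Four generators of
$\bZ^3$ with zero sum form a \emph{superbase}, and the seven directions given
by these and their pairwise sums are classical in the reduction theory of
Selling and Voronoi, as is the link between subgraphs of $K_4$ and the five
parallelohedra. See Conway and Sloane \cite{con-slo}. That isomorphisms between
connected Cayley graphs of $\bZ^n$ are affine is due to Kostousov \cite{kos}
and Ryabchenko \cite{rya}; see also \cite{loh}, \cite{mmv}. We reprove this in
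a few lines by combining the barycentric viewpoint of \cite{del},
\cite{kot-sun} with the usual maximum principle argument for discrete harmonic
functions.

Section \ref{s:terminology} recalls the definitions. In Section \ref{s:model}
we pass from nets to finite sets of directions and introduce the determinant
invariant. The classification is obtained in Section \ref{s:classify} and is
matched with the list of \cite{pbp} in Table 1.

\section{Terminology}\label{s:terminology}

A \emph{(proper) linear 3-periodic net} $\N$ in $\bR^3$ consists of line
segments, the \emph{edges}, and their endpoints, the \emph{nodes}. Distinct
edges may meet only at a common endpoint, and $\N$ is invariant, with finitely
many edge orbits, under the translation group generated by some basis of
$\bR^3$, called a \emph{periodicity basis}. The abstract graph of nodes and
edges is the \emph{structure graph}, or \emph{topology}. It need not be
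connected.

\begin{defn}
The family $\fN_1$ of \emph{depth 1 lattice nets} consists of the nets having a
periodicity basis for which the nodes form one orbit and all edge vectors have
coordinates in $\{-1,0,1\}$.
\end{defn}

In the language of \cite{pbp} these are the nets with a single vertex quotient
graph and adjacency depth 1.

\begin{defn}\label{d:isotopy}
(i) Two nets are \emph{(orientedly) affinely equivalent} if an invertible
affine map (of positive determinant) carries one onto the other.

(ii) Nets $\N_0,\N_1$ are \emph{periodically isotopic} if they belong to a
family of proper nets $\N_t$, $0\leq t\leq 1$, with continuously varying
right-handed periodicity bases, for which there are bijections $h_t$ from the
union of the edges of $\N_0$ to that of $\N_t$ as follows: $h_0$ is the
identity, $h_t$ maps nodes to nodes and each edge affinely onto an edge, and
$t\mapsto h_t(p)$ is continuous for each node $p$.
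\end{defn}

\section{Model nets}\label{s:model}

\subsection{Admissible sets}
A \emph{direction} is a nonzero vector of $\bZ^3$ taken up to sign, and its
\emph{support} is the set of positions of its nonzero coordinates. For a
nonempty finite set $E$ of directions, the \emph{model net} $\M(E)$ has node
set $\bZ^3$ and edges $[p,p+u]$, for $p\in\bZ^3$ and $u\in E$. Its components
are the cosets of the subgroup generated by $E$. Every net in $\fN_1$ is
orientedly affinely equivalent to a model net whose directions have coordinates
in $\{-1,0,1\}$, since reversing a basis vector if necessary makes the
periodicity basis right-handed.

There are 13 such directions, namely
\[
\begin{array}{lll}
a_x=(1,0,0), & a_y=(0,1,0), & a_z=(0,0,1),\\
f_x=(0,1,1), & f_y=(1,0,1), & f_z=(1,1,0),\\
g_x=(0,1,-1), & g_y=(1,0,-1), & g_z=(1,-1,0),
\end{array}
\]
and the four \emph{body diagonals} $(1,\pm1,\pm1)$. We write $d=(1,1,1)$. A
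nonempty set of these directions is \emph{admissible} if its members have
distinct supports. This means that it has at most one body diagonal and at most
one of $f_i,g_i$ for each $i$.

\begin{lem}\label{l:proper}
For a nonempty set $E$ of the 13 directions, $\M(E)$ is proper if and only if
$E$ is admissible.
\end{lem}

\begin{proof}
If distinct directions $u,v$ have the same support then $(u-v)/2\in\bZ^3$, and
the edges $[0,u]$ and $[(u-v)/2,(u+v)/2]$ cross at $u/2$. Conversely, let $E$
be admissible and let $p$ be an interior point of an edge with direction $u$.
The noninteger coordinates of $p$ are exactly those in the support of $u$. So
$p$ is not a node and every edge through $p$ has direction $u$. Such an edge
joins consecutive integer points of the line $p+\bR u$, and is therefore
unique.
\end{proof}

Call two sets of directions \emph{equivalent} if some $X\in GL(3,\bZ)$ maps one
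onto the other. Then $-X$ does so too, and one of $\pm X$ has positive
determinant. Hence equivalent sets have orientedly affinely equivalent model
nets.

\subsection{Weights}
The \emph{weight} of a triple $\{u,v,w\}$ of distinct directions is
$|\det(u,v,w)|$. Weights are plainly preserved by equivalence. In fact they
depend only on the topology.

\begin{lem}\label{l:topology}
If $\M(E)$ and $\M(E')$ have isomorphic structure graphs then there is a
bijection $E\to E'$ which preserves the weight of every triple.
\end{lem}

\begin{proof}
Let $S,S'$ be the sets of edge vectors, with both signs, and let $L,L'$ be the
groups they generate. Let $\phi:\bZ^3\to\bZ^3$ be a graph isomorphism,
translated so that $\phi(0)=0$. It maps $p+S$ bijectively onto $\phi(p)+S'$,
and $S'=-S'$, so
\[
\phi(p)=\frac{1}{|S|}\sum_{s\in S}\phi(p+s).
\]
For fixed $u\in S$ the function $D(p)=\phi(p+u)-\phi(p)$ has the same mean
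value property and takes its values in the finite set $S'$. Each coordinate of
$D$ therefore attains its maximum over $L$, and if it does so at $p$ then it
does so at every neighbour of $p$. Thus $D$ is constant on $L$, that is,
$\phi(p+u)=\phi(p)+\phi(u)$ for $p\in L$ and $u\in S$. It follows that $\phi$
restricts to a group isomorphism $L\to L'$ taking $S$ onto $S'$, and this gives
a bijection $E\to E'$.

If the rank of $L$ is less than 3 then all weights in $E$ and $E'$ are zero.
Otherwise the isomorphism extends to a linear map $X$ of $\bR^3$ with
$|\det X|=[\bZ^3:L']/[\bZ^3:L]$. This ratio is 1, since the two indices count
the components of isomorphic graphs. So $X$ preserves weights.
\end{proof}

\section{Classifying lattice nets}\label{s:classify}

\subsection{Four types of admissible set}
Let $\Delta$ be the tetrahedron with vertices $(0,0,0)$, $(1,0,0)$, $(1,1,0)$,
$(1,1,1)$. Its six edges have the directions $a_x,a_y,a_z,f_x,f_z,d$.

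\begin{defn}
A set of \emph{type} I is a nonempty set of these six directions. We view it as
a graph on the four vertices of $\Delta$. A set of \emph{type} II, III or IV
consists of the \emph{core} given below together with any number, possibly
zero, of the \emph{optional} directions.
\[
\begin{array}{|c|l|l|}
\hline
\text{Type} & \text{Core} & \text{Optional directions}\\
\hline
\II  & f_x,\ f_y,\ f_z     & a_x,\ a_y,\ a_z,\ d\\
\III & g_x,\ g_y,\ d       & a_x,\ a_y,\ f_z,\ a_z\\
\IV  & g_x,\ g_y,\ g_z,\ d & a_x,\ a_y,\ a_z\\
\hline
\end{array}
\]
\end{defn}

All these sets are admissible. Sign changes and permutations of the coordinates
preserve admissibility, and by sign changes we can arrange that the body
diagonal of an admissible set, if it has one, is $d$. Note also that coordinate
permutations fix $d$ and permute the $a$'s, the $f$'s and the $g$'s among
themselves.

\begin{lem}\label{l:reduction}
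Let $E$ be admissible, with no body diagonal other than $d$. If $E$ contains
$d$ and at least two $g$'s then it is equivalent to a set of type {\rm III} or
{\rm IV}. Otherwise it is equivalent to a set of type {\rm I} or {\rm II}.
\end{lem}

\begin{proof}
In the first case permute coordinates so that $g_x,g_y\in E$. By admissibility
$E$ has type IV if $g_z\in E$ and type III if not.

In the second case we may assume that $E$ has at most one $g$. Indeed if it has
two, say $g_x,g_y$, then it has no body diagonal, and $z\mapsto -z$ turns these
two into $f_x,f_y$. Taking the remaining $g$, if any, to be $g_z$, we see that
$E$ lies in one of
\[
V=\{a_x,a_y,a_z,f_x,f_y,f_z,d\},\qquad V'=\{a_x,a_y,a_z,f_x,f_y,g_z,d\}.
\]
The involution $(x,y,z)\mapsto(x,z-y,z)$ fixes the directions $a_x,a_y$ and
makes the exchanges $a_z\leftrightarrow f_x$, $f_y\leftrightarrow d$,
$f_z\leftrightarrow g_z$. It maps $V'$ to $V$, so we may assume that
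$E\subseteq V$. If $E$ contains all three $f$'s then it has type II. If not,
permute coordinates so that $f_y\notin E$, and then $E$ has type I.
\end{proof}

\subsection{The 25 classes}
For a set of type II or IV let $k$ be the number of optional directions
present, and give the set the label $\II_k$ or $\IV_k$. For type III let $k$ be
the number of $a_x,a_y,f_z$ present, and use the label $\III_k^+$ or $\III_k$
according to whether $a_z$ is present or absent. For type I the label is $F_k$
if the graph is a forest with $k$ edges, where $k=1,2,3$. Otherwise the label
is the isomorphism type of the graph, and there are five possibilities: the
triangle $C_3$, the 4-cycle $C_4$, the triangle with a pendant edge $C_3^+$,
the graph $K_4^-$ with five edges, and $K_4$. The four types thus have 8, 5, 8
and 4 labels respectively, and each label occurs.

\begin{lem}\label{l:symmetry}
Sets with the same label are equivalent.
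\end{lem}

\begin{proof}
\emph{Type} I. The edge vectors of a spanning tree generate those of $\Delta$,
and so form a basis of $\bZ^3$. Hence any forest with $k$ edges is part of a
basis, and any two such forests are equivalent. Also, each permutation of the
vertices of $\Delta$ extends to an affine map whose linear part permutes the
six directions, and so lies in $GL(3,\bZ)$. Hence isomorphic graphs are
equivalent.

\emph{Type} II. The vectors $a_x,a_y,a_z,-d$ have sum zero and the first three
form a basis of $\bZ^3$. So every permutation of the four is induced by an
element of $GL(3,\bZ)$. This element preserves the core, which is the set of
directions of their pairwise sums.

\emph{Type} III. The vectors $u_1=a_x$, $u_2=a_y$, $u_3=-f_z$ have sum zero and
any two form a basis of $\bZ^3$ with $a_z$. So every permutation of the $u_i$
is induced by an element of $GL(3,\bZ)$ fixing $a_z$. This element preserves
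the core, since
\[
u_1-a_z=g_y,\qquad u_2-a_z=g_x,\qquad u_3-a_z=-d.
\]

\emph{Type} IV. Coordinate permutations preserve the core and permute
$a_x,a_y,a_z$ in all possible ways.
\end{proof}

\begin{lem}\label{l:separation}
If there is a weight preserving bijection between two labelled sets then their
labels agree.
\end{lem}

\begin{proof}
We use the three determinants
\[
|\det(f_x,f_y,f_z)|=2,\qquad |\det(g_x,g_y,d)|=3,\qquad |\det(a_x,g_x,d)|=2.
\]
In type I a triple is a triangle, of weight 0, or a spanning tree, of weight 1.
In type II the core has weight 2, while any other triple omits an $f$ and so is
equivalent to a triple of type I. In types III and IV a triple consisting of
$d$ and two $g$'s has weight 3. Any other triple is equivalent to one of type I
or II, by Lemma \ref{l:reduction}, and so has weight at most 2. The weights
therefore determine the type: the four types have, respectively,
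\begin{center}
no weight above 1; \quad maximum weight 2;\\
exactly one triple of weight 3; \quad exactly three triples of weight 3.
\end{center}

In types II and IV the size of the set determines the label. In type I the size
does so together with the number of triangles, that is, of triples of weight 0.
In type III the core is the unique triple of weight 3, and it remains to detect
$a_z$. This direction has weight 1 with any two members $u_i-a_z$, $u_j-a_z$ of
the core. On the other hand $u_1=a_x$ has weight 2 with $g_x,d$, and so by
symmetry each $u_i$ has weight 2 with some two members of the core. Thus the
weights decide whether $a_z$ is present, and the size then gives $k$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{t:main}
The family $\fN_1$ has exactly 25 oriented affine equivalence classes, of which
19 are connected and 6 are disconnected. Nets in different classes have
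nonisomorphic structure graphs.
\end{thm}

\begin{proof}
By Lemmas \ref{l:proper}, \ref{l:reduction} and \ref{l:symmetry}, choosing one
set for each label gives 25 model nets in $\fN_1$ which represent every class.
By Lemmas \ref{l:topology} and \ref{l:separation} their structure graphs are
pairwise nonisomorphic, and so their classes are distinct.

A set of type I generates $\bZ^3$ if it contains a spanning tree, and has rank
less than 3 otherwise. The latter occurs for $F_1$, $F_2$ and $C_3$. For the
other types let $q=2$ in type II and $q=3$ in types III and IV. The core lies
in the subgroup $\{x+y+z\equiv 0 \bmod q\}$, of index $q$, and generates it
because it contains a triple of weight $q$. No optional direction lies in this
subgroup and $q$ is prime, so adding any optional direction gives a generating
set for $\bZ^3$. The disconnected classes are therefore $F_1$, $F_2$, $C_3$ and
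the bare cores $\II_0$, $\III_0$, $\IV_0$.
\end{proof}

\begin{cor}
On $\fN_1$ the relations of oriented affine equivalence, affine equivalence,
periodic isotopy and isomorphism of structure graphs coincide. In particular
there are 25 periodic isotopy classes, and 19 of these are connected.
\end{cor}

\begin{proof}
An affine map of positive determinant can be joined to the identity by a path
of such maps. Applying this path to a net and to a right-handed periodicity
basis gives a periodic isotopy. So oriented affine equivalence implies both
periodic isotopy and affine equivalence. Each of these implies isomorphism of
the structure graphs, through the map $h_1$ or the affine map. By Theorem
\ref{t:main} this in turn implies oriented affine equivalence.
\end{proof}

Table 1 gives the labels of the 25 model nets of \cite{pbp}. The edge words and
the names, which are those of the RCSR and ToposPro databases, are quoted from
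Tables 2 and 3 of that paper and play no part in the proof.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l||l|l|l|}
\hline
Label & Edge word & Topology & Label & Edge word & Topology\\
\hline\hline
$F_1$ & $a_x$ & line $*$ &
$\III_0$ & $g_xg_yd$ & {\bf pcu-c3} $*$\\
$F_2$ & $a_xa_y$ & {\bf sql} $*$ &
$\III_1$ & $a_xg_xg_yd$ & 8T17\\
$C_3$ & $a_xa_yf_z$ & {\bf hxl} $*$ &
$\III_2$ & $a_xa_yg_xg_yd$ & 10T1539\\
$F_3$ & $a_xa_ya_z$ & {\bf pcu} &
$\III_3$ & $a_xa_yg_xg_yf_zd$ & 12T1657\\
$C_4$ & $a_xa_ya_zd$ & {\bf bcu} &
$\III_0^+$ & $a_xg_yg_zd$ & 8T21\\
$C_3^+$ & $a_xa_ya_zf_x$ & {\bf hex} &
$\III_1^+$ & $a_xa_yg_xg_zd$ & --\\
$K_4^-$ & $a_xa_ya_zf_xf_y$ & {\bf bct} &
$\III_2^+$ & $a_xa_ya_zg_xg_yd$ & 12T1305\\
$K_4$ & $a_xa_ya_zg_xg_yg_z$ & {\bf fcu} &
$\III_3^+$ & $a_xa_ya_zg_xg_yf_zd$ & 14T199\\
\hline
$\II_0$ & $f_xf_yf_z$ & {\bf pcu-c} $*$ &
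$\IV_0$ & $g_xg_yg_zd$ & {\bf hex-c3} $*$\\
$\II_1$ & $a_xa_yg_xd$ & {\bf ilc} &
$\IV_1$ & $a_xg_xg_yg_zd$ & --\\
$\II_2$ & $a_xa_ya_zg_xd$ & {\bf ile} &
$\IV_2$ & $a_xa_yg_xg_yg_zd$ & --\\
$\II_3$ & $a_xa_ya_zf_xf_yf_z$ & {\bf ild} &
$\IV_3$ & $a_xa_ya_zg_xg_yg_zd$ & 14T957\\
$\II_4$ & $a_xa_ya_zf_xf_yf_zd$ & {\bf bcu-x} & & &\\
\hline
\end{tabular}
\medskip
\caption{The 25 classes. A star marks a disconnected net and a dash marks a
topology reported as new in \cite{pbp}.}
\end{table}

\begin{rem}
Each entry can be read off from the proof of Lemma \ref{l:reduction} or from
the weights. For example the word for {\bf ile} has one $g$, five letters and
the weight 2 triple $\{a_x,g_x,d\}$, so its label is $\II_2$. The nets 8T17 and
8T21, which are separated in \cite{pbp} by computed topological densities,
differ simply in that the first has a triple of weight 2 and the second has
none.
\end{rem}

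\section{Further directions}

Lemma \ref{l:proper} holds in every dimension $n$, and Lemma \ref{l:topology}
holds in every dimension and for every depth if triples are replaced by
$n$-element subsets. The proofs are unchanged. For $n=4$, Baburin \cite{bab}
has enumerated by computer the 10-coordinated depth 1 lattice nets. It would be
interesting to know whether these too can be organised by a few cores and their
symmetries.

\end{document}
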